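\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sm}{\smallsetminus}

\title{A short proof of Nuida's theorem on finite factors of centralizers in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a Coxeter group of arbitrary rank, the pointwise stabilizer of the simple roots indexed by a set $I$ of generators is a semidirect product of a reflection subgroup $W^{\perp I}$ and a group $Y_I$.
Nuida proved that $Y_I$ centralizes the finite irreducible components of $W^{\perp I}$, provided that no irreducible component of $I$ has type $A_n$ with $2 \leq n < \infty$.
We give a short proof of this theorem in its full generality.
The main tool is Steinberg's fixed point theorem, applied to a finite reflection group induced by involutions in a normalizer.
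\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set, finite or not, and let $m(s,t) = m(t,s) \in \{2,3,\dots,\infty\}$ be given for distinct $s,t \in S$.
These data define the \emph{Coxeter group}
\[
W = \langle S \mid s^2 = 1,\ (st)^{m(s,t)} = 1 \mbox{ whenever } m(s,t) < \infty \rangle
\]
and its \emph{parabolic subgroups} $W_I = \langle I \rangle$, $I \subseteq S$.
Normalizers of parabolic subgroups were described by Howlett \cite{How}, Borcherds \cite{Bor} and Brink--Howlett \cite{BH}, and centralizers by Brink \cite{Bri} (for $|I|=1$) and Nuida \cite{Nui11}.
The main part of the centralizer of $W_I$ is a semidirect product $W^{\perp I} \rtimes Y_I$.
Here $W^{\perp I}$ is the Coxeter group generated by the reflections along the roots orthogonal to those of $W_I$, and $Y_I$ acts on it by automorphisms of its Coxeter graph.
With applications to the isomorphism problem in view \cite{NuiRef}, Nuida proved the following restriction on this action \cite[Theorem 4.1]{Nui12}.
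\begin{quote}
\textbf{Main Theorem.}
If no irreducible component of $I$ has type $A_n$ with $2 \leq n < \infty$, then $Y_I$ centralizes every finite irreducible component of $W^{\perp I}$.
\end{quote}

The proof in \cite{Nui12}, the only earlier one known to us, is long.
One half is a case analysis based on tables of positive roots.
The other half uses further tables and a double induction on ``admissible sequences'', which record how a subgraph of type $A$ travels through the Coxeter graph.

The present proof replaces these by two arguments.
Given $w \in Y_I$ and a finite component, we enclose the component and $W_I$ in a finite parabolic subgroup $W_J$ normalized by $w$, after some easy reductions.
If $J$ has no component of type $A_n$ with $n \geq 2$, we consider the reflections of the span of the roots of $W_J$ that are induced by \emph{involutions} of $W$.
They generate a finite reflection group which accounts for the action of $w$ on our component, and Steinberg's fixed point theorem in this group gives the result.
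In the remaining case we take $J$ maximal of a certain shape, and show that a step which displaced the component would allow us to enlarge $J$.
Thus there is no travel to record.
We still use the classification of finite Coxeter groups, but no tables of roots.
Apart from Coxeter graphs and longest elements, we need only two facts on the exceptional root systems, (F2) and (F3) below.

Several ingredients come from \cite{Nui12}: the passage to a finite parabolic subgroup spanned by $I$ and a $\langle w \rangle$-orbit of components, the rank count in Lemma \ref{lem:frame}, the factorization of elements relative to a set larger than $I$, and the use of the $3$-cycle arising from $D_5 \subseteq E_6$.
Elements of a normalizer that act as reflections on the \emph{fixed space} of $W_J$ are used in \cite{How,Bor,BH,All}, and the special role of the types $A$ and $D_5$ is visible in Allcock's work \cite{All}.
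For finite $W$, reflection actions on the span of the roots of $W_J$ are also studied in \cite{DPR}.

Sections \ref{sec:Coxeter} and \ref{sec:known} collect the standard material.
Section \ref{sec:main} states the theorem, together with a version of it that is invariant under conjugation.
Section \ref{sec:general} reduces the proof to two cases, which are settled in Section \ref{sec:cases}.
Section \ref{sec:remark} indicates where the argument fails without the hypothesis on $I$.

\section{Coxeter groups}
\label{sec:Coxeter}

Our reference for facts stated without proof or citation is \cite{Hum}.

\subsection{Basic notions}

We regard a subset of $S$ as a full subgraph of the Coxeter graph, and call its irreducible (that is, connected) components simply \emph{components}.
Two subsets are \emph{apart} if they are disjoint and no edge joins them.
A subset $I$ is \emph{of finite type} if $W_I$ is finite.
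As in \cite{Nui12}, it is \emph{$A_{>1}$-free} if it has no component of type $A_n$ with $2 \leq n < \infty$.

\subsection{Root systems and reflection subgroups}

Let $V$ be the geometric representation of $W$, with its basis $\Pi = \{\alpha_s \mid s \in S\}$, invariant form $\langle\,,\,\rangle$ and root system $\Phi = \Phi^+ \sqcup \Phi^-$.
The reflection along $\beta \in \Phi$ is written $s_\beta$.
For $I \subseteq S$ put $\Pi_I = \{\alpha_s \mid s \in I\}$, $V_I = \operatorname{span} \Pi_I$ and $\Phi_I = \Phi \cap V_I$.
Then $\Phi_I$ is the root system of $W_I$, and $s_\beta \in W_I$ if and only if $\beta \in \Phi_I$.
If $I$ is of finite type, then $V_I$ is a Euclidean space.

For $X \subseteq \Phi$ put $X^+ = X \cap \Phi^+$ and $W(X) = \langle s_\beta \mid \beta \in X \rangle$.
The \emph{components} of $X$ are the classes of the equivalence relation on $X$ generated by non-orthogonality.
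For instance, the components of $\Phi_J$ are the sets $\Phi_M$, where $M$ runs over the components of $J$.

\begin{thm}[{Tits; see \cite[Theorem 4.5.3]{BB}}]
\label{thm:Tits}
Every finite subgroup of $W$ is conjugate to a subgroup of $W_K$ for some $K \subseteq S$ of finite type.
\end{thm}

\begin{thm}[{Steinberg's theorem in the real case; see \cite[Theorem 1.12]{Hum}}]
\label{thm:Steinberg}
Let $R$ be a finite set of orthogonal reflections of a Euclidean space, with $rr'r \in R$ for all $r,r' \in R$.
If $g \in \langle R \rangle$ fixes a set $X$ of vectors pointwise, then $g$ is a product of elements of $R$ each of which fixes $X$ pointwise.
\end{thm}

\begin{lem}[{cf.\ \cite[Proposition 2.7]{Nui11}}]
\label{lem:standard}
Suppose that $\Pi_I \subseteq X \subseteq \Phi$ and that $W(X)$ is finite.
Then there are $x \in W$ and subsets $I' \subseteq J \subseteq S$ of finite type such that $x \cdot \Pi_I = \Pi_{I'}$ and $x \cdot \operatorname{span} X = V_J$.
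\end{lem}
\begin{proof}
By Theorem \ref{thm:Tits}, $X$ lies in a $W$-translate $\Theta$ of some finite $\Phi_K$.
Extend $\Pi_I$ to an ordered basis of $\operatorname{span} X$, and then to one of $\operatorname{span} \Theta$.
Declare a vector positive if its last non-zero coordinate is positive, and let $\Delta$ be the resulting simple system of $\Theta$.
If a sum of positive vectors lies in $V_I$ or in $\operatorname{span} X$, then so does each summand.
Hence $\operatorname{span} X$ is spanned by a subset of $\Delta$, and $\Delta \cap V_I$ is the simple system of $\Phi_I^+$, namely $\Pi_I$.
Now take $x \in W$ with $x \cdot \Delta = \Pi_K$.
\end{proof}

\subsection{Finite parabolic subgroups}
\label{sec:finite}

We number the vertices $r_1,\dots,r_n$ of the graphs $A_n$, $D_n$ and $E_n$ as usual.
Thus $D_n$ ($n \geq 4$) is the path $r_1,\dots,r_{n-1}$ with $r_n$ attached to $r_{n-2}$, and $E_n$ is the path $r_1,r_3,r_4,\dots,r_n$ with $r_2$ attached to $r_4$.
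Up to a common scalar, the roots of $A_n$ are the $e_i - e_j$ ($i \neq j$, $1 \leq i,j \leq n+1$).
Those of $D_n$ are the $\pm e_i \pm e_j$ ($1 \leq i < j \leq n$), with simple roots $e_1 - e_2,\dots,e_{n-1} - e_n,e_{n-1} + e_n$.

For $K$ of finite type, the longest element $w_0(K)$ of $W_K$ determines a graph automorphism $\sigma_K$ of $K$ by $w_0(K) \cdot \alpha_s = -\alpha_{\sigma_K(s)}$.
It is the unique non-trivial automorphism on each component of type $A_n$ ($n \geq 2$), $D_n$ ($n$ odd), $E_6$ or $I_2(m)$ ($m$ odd), and is trivial on all other components.

We shall use three facts on orthogonal roots.
A system of type $A_n$ with $n \leq 0$ is understood to be empty.
\begin{description}
\item[(F1)] In type $A_n$, the roots orthogonal to $k$ given mutually orthogonal roots are the $e_i - e_j$ such that neither $i$ nor $j$ occurs in the given roots.
They form a system of type $A_{n-2k}$.
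\item[(F2)] In type $E_6$, the roots orthogonal to $k \geq 1$ given mutually orthogonal roots form a system of type $A_{7-2k}$.
\item[(F3)] In type $E_8$, the roots orthogonal to $\Pi_{\{r_1,\dots,r_5\}}$ form a system of type $A_3$.
\end{description}
Fact (F1) is immediate.
In $E_6$ every root is conjugate to the highest root, whose orthogonal complement is spanned by the simple roots other than $\alpha_{r_2}$.
This gives (F2) for $k = 1$, and (F1) gives the rest.
For (F3), the longest element of $E_6$ carries $V_{\{r_1,\dots,r_5\}}$ to $V_{\{r_2,\dots,r_6\}}$.
In the coordinates of \cite[\S 2.10]{Hum} this is the span of $e_1,\dots,e_5$, and the roots orthogonal to it are the $\pm e_i \pm e_j$ with $6 \leq i < j \leq 8$.

\section{Known properties of the centralizers}
\label{sec:known}

For $I,K \subseteq S$, let $\Phi^{\perp I}$ be the set of roots orthogonal to $\Pi_I$, and put $\Phi_K^{\perp I} = \Phi_K \cap \Phi^{\perp I}$.
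The groups that concern us are $W^{\perp I} = W(\Phi^{\perp I})$ and
\[
C_I = \{w \in W \mid w \cdot \alpha_s = \alpha_s \mbox{ for all } s \in I\} \,, \qquad
Y_I = \{w \in C_I \mid w \cdot (\Phi^{\perp I})^+ = (\Phi^{\perp I})^+\} \,.
\]
By \cite{Deo89,Dye}, $W^{\perp I}$ is a Coxeter group whose generators are the reflections along the simple system $\Pi^I$ of $(\Phi^{\perp I})^+$, and each $s_\beta$ with $\beta \in \Phi^{\perp I}$ is conjugate in $W^{\perp I}$ to one of these generators.
We write $W^{\perp I}{}_{\mathrm{fin}}$ for the product of its finite irreducible components.

\begin{lem}[{cf.\ \cite[Proposition 2.8]{Nui11}}]
\label{lem:torsion}
If $K$ is of finite type, then $W_K \cap C_I = W(\Phi_K^{\perp I})$.
Every element of finite order in $C_I$ belongs to $W^{\perp I}$.
\end{lem}
\begin{proof}
We have $V = V_K \oplus V_K^\perp$, and an element of $W_K$ fixes a vector if and only if it fixes its projection to $V_K$.
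So Theorem \ref{thm:Steinberg} holds for the reflections of $W_K$ and any $X \subseteq V$.
The first claim is the case $X = \Pi_I$.
The second follows from Theorem \ref{thm:Tits} on taking for $X$ a translate of $\Pi_I$.
\end{proof}

\begin{lem}
\label{lem:minus}
Let $K$ be of finite type and apart from $I \sm K$, and suppose that $\sigma_K$ and $\sigma_{I \cap K}$ are trivial.
Then $\Pi_{I \cap K} \cup \Phi_K^{\perp I}$ spans $V_K$, and $\Phi_K^{\perp I}$ has no component of type $A_N$ with $N \geq 2$.
\end{lem}
\begin{proof}
The element $z = w_0(K)w_0(I \cap K)$ fixes $\Pi_I$ pointwise and acts as $-1$ on the orthogonal complement $U$ of $V_{I \cap K}$ in $V_K$.
By Lemma \ref{lem:torsion} we have $z \in W(\Phi_K^{\perp I})$, so $U = (z-1) \cdot V_K$ is spanned by $\Phi_K^{\perp I}$.
Moreover, the reflection group of each component of $\Phi_K^{\perp I}$ contains $-1$, which excludes type $A_N$ with $N \geq 2$.
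\end{proof}

Let $J \subseteq S$ and $t \in S \sm J$, and let $K$ be the component of $J \cup \{t\}$ containing $t$.
If $K$ is of finite type, we call
\[
\nu = w_0(K)\,w_0(K') \,, \qquad K' = K \sm \{t\} \,,
\]
a \emph{move at $J$}.
Whenever a move is under discussion, the letters $t$, $K$ and $K'$ have this meaning.
The set $K'$ is a union of components of $J$.
The move fixes $\Pi_{J \sm K}$ pointwise and sends $\alpha_s$ to $\alpha_{\sigma_K\sigma_{K'}(s)}$ for $s \in K'$.
In particular, $\nu \cdot \Pi_J \subseteq \Pi$.

\begin{thm}[{Deodhar \cite[Proposition 5.5]{Deo82}; see also \cite{BH}}]
\label{thm:Deodhar}
Let $S$ be finite, $J \subseteq S$ and $u \in W$, and suppose that $u \cdot \Pi_J \subseteq \Pi$.
Then $u = \nu_n \cdots \nu_1$, where $J_0 = J$, each $\nu_i$ is a move at $J_{i-1}$, and $\nu_i \cdot \Pi_{J_{i-1}} = \Pi_{J_i}$.
\end{thm}

\begin{lem}[{cf.\ \cite[Lemma 4.1]{Nui11}}]
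\label{lem:trivial}
Let $\nu$ be a move at $J$.
If some $\beta \in \Phi_K$ is orthogonal to $\Pi_{K'}$, then $\nu$ fixes $\Pi_J$ pointwise.
\end{lem}
\begin{proof}
The reflection $s_\beta$ is trivial on $V_{K'}$ and acts as $-1$ on $V_K/V_{K'}$.
So the positive roots that it makes negative are those of $\Phi_K^+ \sm \Phi_{K'}$.
The same is true of $\nu$, whence $\nu = s_\beta$.
\end{proof}

\section{Main results}
\label{sec:main}

Here is the precise form of the Main Theorem.
Neither $S$ nor $I$ is assumed finite.

\begin{thm}[{Nuida \cite[Theorem 4.1]{Nui12}}]
\label{thm:main}
Let $I \subseteq S$ be $A_{>1}$-free.
If $\gamma \in \Pi^I$ and $s_\gamma \in W^{\perp I}{}_{\mathrm{fin}}$, then $w \cdot \gamma = \gamma$ for all $w \in Y_I$.
Consequently $Y_I$ centralizes $W^{\perp I}{}_{\mathrm{fin}}$.
\end{thm}

We shall prove the following version, which makes no reference to positive roots.

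\begin{thm}
\label{thm:inner}
Let $I \subseteq S$ be $A_{>1}$-free, let $L$ be a component of $\Phi^{\perp I}$ with $W(L)$ finite, and let $w \in C_I$.
Then $w$ agrees on $L$ with an element of $W(L)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:inner}]
Let $L$ be the component of $\Phi^{\perp I}$ containing $\gamma$.
Each $s_\beta$ with $\beta \in L$ lies in an irreducible component of $W^{\perp I}$, and distinct reflections along non-orthogonal roots do not commute.
So $W(L)$ lies in the irreducible component containing $s_\gamma$, and is finite.
By Theorem \ref{thm:Tits}, $L$ is a finite root system in a Euclidean space, with positive system $L^+$.
An element $w \in Y_I$ agrees on $L$ with an element of $W(L)$, which preserves $L^+$ and is therefore trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:inner}: General properties}
\label{sec:general}

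By a \emph{triple} we mean data $(I,L,w)$ satisfying the hypotheses of Theorem \ref{thm:inner}.

\subsection{Reduction to finite type}

\begin{lem}
\label{lem:reduction}
It suffices to prove Theorem \ref{thm:inner} when $S$ is finite and $I$ is of finite type.
\end{lem}
\begin{proof}
The subgroup $H = \langle w, W(L) \rangle$ of $C_I$ is finitely generated.
Choose a minimal finite set $S_0 \subseteq S$ with $H \subseteq W_{S_0}$.
Let $s \in I \sm S_0$, and let $s_1 \cdots s_n$ be a reduced expression of an element $h \in H$.
Then
\[
0 = h \cdot \alpha_s - \alpha_s = \sum_{i=1}^{n} -2\langle \alpha_{s_i},\alpha_s \rangle \; s_1 \cdots s_{i-1} \cdot \alpha_{s_i}
\]
is a combination of positive roots with non-negative coefficients, so no $s_i$ is adjacent to $s$.
By minimality, every element of $S_0$ occurs in such an expression.
Thus $I \sm S_0$ is apart from $S_0$, and $I_0 = I \cap S_0$ is a union of components of $I$.
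In particular, $I_0$ is $A_{>1}$-free.

Suppose that a component $J$ of $I_0$ is not of finite type.
Then every move at $J$ is just a generator $t$ apart from $J$.
Theorem \ref{thm:Deodhar}, applied in $W_{S_0}$, gives $H \subseteq W_{S_0 \sm J}$, contrary to minimality.
So $I_0$ is of finite type.
Finally, $L \subseteq \Phi_{S_0}^{\perp I_0} \subseteq \Phi^{\perp I}$, so $(I_0,L,w)$ is a triple for $W_{S_0}$, and the conclusion to be proved is unchanged.
\end{proof}

From now on, $S$ is finite and $I$ is of finite type.

\subsection{Frames}

If $x \in W$ and $x \cdot \Pi_I = \Pi_{I'}$, then $(I', x \cdot L, xwx^{-1})$ is again a triple, which we call a \emph{conjugate} of $(I,L,w)$.
It suffices to prove the theorem for any one conjugate.
Put
\[
\Psi = \bigcup_{k \in \mathbb{Z}} w^k \cdot L \,,
\]
which is a union of components of $\Phi^{\perp I}$.

\begin{defn}
A \emph{frame} for $(I,L,w)$ is a subset $J \subseteq S$ of finite type with $I \subseteq J$, $L \subseteq \Phi_J$ and $w \cdot V_J = V_J$.
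\begin{itemize}
\item It is \emph{of the first kind} if $J$ is $A_{>1}$-free and $\Pi_I \cup \Psi$ spans $V_J$.
\item It is \emph{of the second kind} if $L$ has type $A_N$ with $N \geq 2$, and every component $M$ of $J$ not contained in $I$ is of type $A$ and satisfies $w^k \cdot L \subseteq \Phi_M$ for some $k$.
\end{itemize}
\end{defn}

\begin{lem}
\label{lem:frame}
Some conjugate of $(I,L,w)$ has a frame of the first or the second kind.
\end{lem}
\begin{proof}
Distinct sets $w^k \cdot L$ are orthogonal, so there are at most $|S|$ of them.
Hence $W(\Pi_I \cup \Psi)$ is finite.
By Lemma \ref{lem:standard} we may assume that $\Pi_I \cup \Psi$ spans $V_J$ for some $J \supseteq I$ of finite type.
Then $J$ is a frame, and for each component $M$ of $J$ the space $V_M$ is spanned by $\Pi_{I \cap M} \cup (\Psi \cap \Phi_M)$.

If $J$ is not of the first kind, it has a component $M$ of type $A_n$ with $n \geq 2$.
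As $I$ is $A_{>1}$-free, $\Pi_{I \cap M}$ consists of $k < n$ mutually orthogonal roots.
So $\Psi \cap \Phi_M$ is non-empty, and by (F1) it spans a space of dimension at most $n - 2k$.
Thus $n \leq k + (n-2k)$, that is, $k = 0$.
It follows that $\Phi_M$ is one of the sets $w^j \cdot L$.
Since $w$ permutes the components of $\Phi_J$, all these sets are components of $\Phi_J$.
The other components of $\Phi_J$ do not meet $\Psi$, and so lie in $\Phi_I$.
Hence $J$ is of the second kind.
\end{proof}

\subsection{A decomposition of $w$}

Let $J$ be a frame of either kind.
Since $w^{-1} \cdot \Pi_J$ is a simple system of $\Phi_J$, it equals $v^{-1} \cdot \Pi_J$ for some $v \in W_J$.
Thus
\begin{equation}
\label{eq:decomposition}
w = uv \,, \qquad v \in W_J \,, \qquad u \cdot \Pi_J = \Pi_J \,, \qquad u = \nu_n \cdots \nu_1 \,,
\end{equation}
with moves $\nu_i$ at sets $J_{i-1}$ as in Theorem \ref{thm:Deodhar}.
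Put $u_i = \nu_i \cdots \nu_1$ and $u_0 = 1$.
As $u_i \cdot \Pi_J = \Pi_{J_i}$, we may conjugate the triple by $u_i$, and $J_i$ is a frame of the same kind and size for this conjugate.
So our results on moves at a frame will apply to every $\nu_i$.

\section{Proof of Theorem \ref{thm:inner}: The two cases}
\label{sec:cases}

\subsection{Frames of the first kind}

We begin by listing the moves at an $A_{>1}$-free set.

\begin{lem}
\label{lem:moves}
A move $\nu$ at an $A_{>1}$-free set $J$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] $\nu$ is an involution, and acts on $\Pi_J$ as the identity or as a transposition.
\item[(b)] $|K| = 2$.
\item[(c)] $(K,K')$ has type $(E_7,E_6)$ or $(E_8,E_6 \times A_1)$, and $\nu$ fixes the elements of $\Pi_J$ outside this component $E_6$.
\item[(d)] $(K,K')$ has type $(E_6,D_5)$, and $\nu$ fixes the simple root at the branch vertex and permutes those at its three neighbours by a $3$-cycle.
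\end{enumerate}
\end{lem}
\begin{proof}
If $\sigma_K(t) = t$, then $w_0(K)$ commutes with $w_0(K')$, so $\nu$ is an involution permuting $\Pi_J$.

Suppose that $\sigma_K$ is trivial, so that $\nu$ acts on $\Pi_{K'}$ by $\sigma_{K'}$.
A component of $K'$ that is not of type $A_1$ contains a branch vertex or an edge with label at least $4$.
The graph $K$ has at most one such vertex or edge in total, so there is at most one such component.
On it $\sigma_{K'}$ is trivial or a transposition, unless its type is $E_6$.
This gives (a) or (c).

Suppose that $\sigma_K$ is non-trivial and $|K| \geq 3$.
As $K'$ is $A_{>1}$-free, there are three possibilities.
If $K$ has type $A_n$, then $n = 3$ and $t = r_2$, and (a) holds.
If $K$ has type $D_n$ with $n$ odd, then $t \in \{r_1,r_2\}$.
Here $\sigma_K$ and $\sigma_{K'}$ move no vertices other than $r_{n-1}$ and $r_n$, and (a) holds again.
If $K$ has type $E_6$, then $t = r_6$ up to symmetry.
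Now $\sigma_K = (r_1\,r_6)(r_3\,r_5)$ and $\sigma_{K'} = (r_2\,r_5)$, which gives (d).
\end{proof}

Let $J$ be a frame of the first kind, and let $\mathcal{N}$ be the stabilizer of the subspace $V_J$ in $W$.
Define
\[
R = \{\mbox{reflections of } V_J \mbox{ that are restrictions of involutions in } \mathcal{N}\} \,, \qquad G = \langle R \rangle \,.
\]
The set $R$ is finite, because its elements permute $\Phi_J$.
It is closed under conjugation by $G$, and contains the reflections of $W_J$.
An isometry of $V_J$ that acts on the basis $\Pi_J$ as a transposition is a reflection, so a move satisfying (a) restricts to an element of $R \cup \{1\}$.

Let $M$ be the component of $J$ with $L \subseteq \Phi_M$.
Since $G$ permutes the components of $\Phi_J$, we have $G \cdot \Phi_M = \Phi_T$ for a union $T$ of components of $J$.
If $|M| \geq 2$, then every $r \in R$ fixes a non-zero vector of $V_M$, so $T = M$.
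If $|M| = 1$, then $L = \Phi_M$ and all components of $T$ have type $A_1$.
The next lemma is the key point of this case.

\begin{lem}
\label{lem:key}
If $w$ agrees on $V_T$ with an element of $G$, then it agrees on $L$ with an element of $W(L)$.
\end{lem}
\begin{proof}
Each $r \in R$ preserves both summands of $V_J = V_T \oplus V_{J \sm T}$, and so is trivial on one of them.
Write the given element of $G$ as a product of elements of $R$, and delete the factors that are trivial on $V_T$.
The resulting $g \in G$ agrees with $w$ on $V_T$ and is trivial on $V_{J \sm T}$.
In particular, $g$ fixes $\Pi_I$ pointwise.

By Theorem \ref{thm:Steinberg}, $g$ is a product of elements of $R$ that fix $\Pi_I$ pointwise.
Each of them is the restriction of an involution in $C_I$, and this involution lies in $W^{\perp I}$ by Lemma \ref{lem:torsion}.
So $w$ agrees on $L$ with an element of $W^{\perp I}$.
This suffices, since the reflections along $\Phi^{\perp I} \sm L$ fix $L$ pointwise.
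\end{proof}

\begin{lem}
\label{lem:harmless}
A move at $J$ satisfying (b) or (c) fixes $\Pi_T$ pointwise.
\end{lem}
\begin{proof}
In case (b), write $K = \{s,t\}$.
Then $\{s\}$ is a component of $J$, and it suffices to show that $s \notin T$.
If $s \in T$, then $|M| = 1$ and $x \cdot \alpha_s \in L$ for some $x \in \mathcal{N}$.
The set $x^{-1} \cdot \Pi_I$ lies in $V_J$ and is orthogonal to $\alpha_s$.
So it lies in $V_{J \sm \{s\}}$, and is orthogonal to $\alpha_t$.
Thus $x \cdot \alpha_t$ belongs to $\Phi^{\perp I}$.
As it is not orthogonal to $x \cdot \alpha_s$, it belongs to $L \subseteq V_J$.
This is impossible, since $\alpha_t \notin V_J$.

In case (c), there is nothing to prove unless the component $E_6$ of $K'$ is $M$.
Then $I \cap M$ is orthogonal to the roots in $L \subseteq \Phi_M$, so $I \cap M \neq M$.
Nor is $I \cap M$ of type $D_5$, by Lemma \ref{lem:trivial} and the computation for (d).
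Hence the components of $I \cap K$ have type $A_1$ or $D_4$, and Lemma \ref{lem:minus} provides a root $\beta \in \Phi_K^{\perp I}$ outside $V_J$.
Since $\beta \notin \Psi$ and $\Psi$ is a union of components of $\Phi^{\perp I}$, the root $\beta$ is orthogonal to $\Pi_I \cup \Psi$, which spans $V_J$.
Now apply Lemma \ref{lem:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner} for a frame of the first kind]
In \eqref{eq:decomposition}, $v$ restricts to an element of $G$.
By Lemma \ref{lem:key}, it suffices to show that $u$ agrees on $V_T$ with an element of $G$.
Write
\[
u = z_1 z_2 \cdots z_n \,, \qquad z_i = u_{i-1}^{-1}\,\nu_i\,u_{i-1} \,.
\]
If $\nu_i$ satisfies (a), then $z_i$ is an involution acting on $\Pi_J$ trivially or as a transposition, so it restricts to an element of $G$.
If $\nu_i$ satisfies (b) or (c), then $z_i$ fixes $\Pi_T$ pointwise.
This is Lemma \ref{lem:harmless} for the frame $J_{i-1}$, since the construction of $T$ commutes with conjugation.
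If $\nu_i$ satisfies (d), then $z_i$ fixes all elements of $\Pi_J$ outside one component of type $D_5$.
So we are done unless $T = M$ has type $D_5$.

In that case, let $\Omega \subseteq \Pi_M$ consist of the simple roots at the three neighbours of the branch vertex.
The only non-trivial automorphism $\tau$ of $M$ acts on $\Omega$ as a transposition.
Each $z_i$ either fixes $\Pi_M$ pointwise, or acts on $\Omega$ as a $3$-cycle, or comes from a move satisfying (a) and acts on $\Pi_M$ as $\tau$.
Hence $u \cdot \Omega = \Omega$.
Since $u$ permutes $\Pi_J$, it preserves $\Pi_M$, and acts on it trivially or as $\tau$.
If it acts as $\tau$, then it is odd on $\Omega$, so some $z_i$ is of the third sort.
This $z_i$ restricts to an element of $G$ and agrees with $u$ on $V_M$.
\end{proof}

\subsection{Frames of the second kind}

Suppose that some conjugate of the triple has a frame of the second kind.
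Choose the conjugate and such a frame $J$ with $|J|$ as large as possible.
Call a component $M$ of $J$ \emph{long} if it is not contained in $I$.
Since $I$ is $A_{>1}$-free, the long components are exactly those of type $A_n$ with $n \geq 2$.
For a long component $M$, the system $L_M = \Phi_M^{\perp I}$ is irreducible by (F1) and contains some $w^k \cdot L$, so the two are equal.
Thus
\begin{equation}
\label{eq:long}
L_M \mbox{ is a component of } \Phi^{\perp I} \mbox{ of type } A_N \,, \qquad |M| = N + 2\,|I \cap M| \,.
\end{equation}

\begin{lem}
\label{lem:notA}
Let $\nu$ be a move at $J$ such that $K$ contains a long component $M$.
Then $K$ is not of type $A$.
\end{lem}
\begin{proof}
Suppose that it is.
We show that $w$ preserves $V_{J \cup \{t\}}$.
Then $J \cup \{t\}$ is a frame of the second kind, contrary to the choice of $J$.

Use coordinates for $\Phi_K$.
By (F1), $\Phi_K^{\perp I}$ is irreducible, so it equals $L_M$.
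It consists of the roots $e_i - e_j$ with $i,j \in F$, where $F$ is the set of indices not occurring in $\Pi_{I \cap K}$, and $|F| = N + 1 \geq 3$.
Choose an index $p$ that occurs in no root of $\Phi_M$.
Then $p \notin F$, so $\Pi_{I \cap K}$ contains a root $\delta = \pm(e_p - e_q)$.

Fix $\beta = e_j - e_l \in L_M$.
The root $w^{-1} \cdot \beta$ lies in $\Phi_J^{\perp I}$, so it either lies in $\Phi_K^{\perp I}$ or is orthogonal to $V_K$.
As $|F| \geq 3$, we can choose $i \in F$ such that $\alpha = e_i - e_p$ is orthogonal to $w^{-1} \cdot \beta$.
The root $\alpha$ is orthogonal to $\Pi_I \sm \{\delta\}$ but not to $\delta$.
Since $w \in C_I$, it follows that
\[
w \cdot \alpha \mbox{ is orthogonal to } \beta \mbox{ and to } \Pi_I \sm \{\delta\} \mbox{, but not to } \delta \,.
\]
The permutation $g = (j\;p)(l\;q) \in W_K$ exchanges $\beta$ and $\delta$ up to sign, and fixes $\Pi_I \sm \{\delta\}$ pointwise.
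So $gw \cdot \alpha$ lies in $\Phi^{\perp I}$ and is not orthogonal to $\beta$.
By \eqref{eq:long} it lies in $L_M$, and therefore $w \cdot \alpha \in \Phi_K$.

Finally, $\alpha$ is neither in $\Phi_M$ nor orthogonal to $\Phi_M$, so $\alpha \notin \Phi_J$.
Hence $V_{J \cup \{t\}} = V_J + \mathbb{R}\alpha$, and $w$ preserves this space.
\end{proof}

\begin{lem}
\label{lem:frozen}
Every move $\nu$ at $J$ fixes $\Pi_M$ pointwise for every long component $M$.
\end{lem}
\begin{proof}
We may assume that $M \subseteq K$.
Then $|K| \geq 3$, and $K$ is not of type $A$ by Lemma \ref{lem:notA}.
By \eqref{eq:long}, $L_M$ is a component of $\Phi_K^{\perp I}$.

\emph{Type $D_n$.}
Let $t = r_p$.
By symmetry we may assume that $p \neq n-1$, and that $p \neq 1$ if $n = 4$.
If $n \geq 5$, then $p \neq 1$ as well, because $K'$ has a long component.
Suppose that $p \geq 3$.
Then $P = \{r_1,\dots,r_{p-1}\}$ is a long component, and $\Pi_{K' \sm P}$ involves only indices greater than $p$.
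By (F1) and \eqref{eq:long}, there are three indices $i,j,l \leq p$ that do not occur in $\Pi_{I \cap K}$.
The root $e_i + e_j$ lies in $\Phi^{\perp I} \sm L_P$ and is not orthogonal to $e_i - e_l \in L_P$, contradicting \eqref{eq:long}.
Hence $p = 2$, and Lemma \ref{lem:trivial} with $\beta = e_1 + e_2$ gives the claim.

We show that no other type occurs.

\emph{Type $E_6$.}
Since $K'$ has a long component, its type is $A_5$, $A_4 \times A_1$ or $A_2 \times A_2 \times A_1$.
So $\Pi_{I \cap K}$ consists of mutually orthogonal roots, say $k$ of them, and $k \geq 1$ because $L_M \neq \Phi_K$.
By (F2), $N = 7 - 2k$.
Then $|M|$ is odd by \eqref{eq:long}, so $M = K'$ has type $A_5$.
But now \eqref{eq:long} gives $5 = N + 2k = 7$.

\emph{The remaining types.}
Here $\sigma_K$ is trivial, so $\sigma_{I \cap K}$ is non-trivial by Lemma \ref{lem:minus}.
Thus $I \cap K$ has a component $P$ of type $E_6$, or of type $D_m$ or $I_2(m)$ with $m \geq 5$ odd.
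It cannot lie in $M$, so $|K| \geq |P| + |M| + 1 \geq |P| + 3$.
This excludes $I_2(m)$, which could occur only in $H_3$ or $H_4$.
So $K$ has a branch vertex and $|K| \geq 8$.
It follows that $K$ has type $E_8$, that $M = \{r_7,r_8\}$, and that $I \cap K = P = \{r_1,\dots,r_5\}$.
By (F3), $\Phi_K^{\perp I}$ has type $A_3$, whereas its component $L_M$ has type $A_2$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner} for a frame of the second kind]
Let $M$ be the long component with $L_M = L$.
In \eqref{eq:decomposition}, each $J_i$ is again a frame of the second kind of the largest size.
By Lemma \ref{lem:frozen} and induction on $i$, each $u_i$ fixes $\Pi_M$ pointwise and $M$ is a long component of $J_i$.
Hence $w = uv$ agrees on $V_M$ with the factor $v_M \in W_M$ of $v \in W_M \times W_{J \sm M}$.
This factor fixes $\Pi_{I \cap M}$ pointwise because $w$ does, and fixes $\Pi_{I \sm M}$ pointwise because $I \sm M$ is apart from $M$.
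By Lemma \ref{lem:torsion}, $v_M \in W(\Phi_M^{\perp I}) = W(L)$.
\end{proof}

In view of Lemmas \ref{lem:reduction} and \ref{lem:frame}, Theorem \ref{thm:inner} is proved, and with it Theorem \ref{thm:main}.

\section{A remark on the general case}
\label{sec:remark}

An example of rank $7$ in \cite[Section 7]{Nui12} shows that the hypothesis on $I$ cannot be dropped.
There $I = \{s_4,s_5\}$ has type $A_2$, the set $\Pi^I$ consists of two orthogonal roots $\alpha_{s_1}$ and $\alpha_{s_2}$, and an element of $Y_I$ exchanges them.
The set $J = \{s_1,s_2,s_4,s_5\}$ plays the part of our frame.
The move at $J$ with $t = s_3$ has $K$ of type $D_5$, and acts on $J$ as $(s_1\,s_2)(s_4\,s_5)$.
It is an involution but does not induce a reflection of $V_J$.
This possibility is absent from Lemma \ref{lem:moves}, and it escapes the argument of Lemma \ref{lem:key}.

\end{document}
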